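\documentclass[aps,prl,reprint,amsmath,amssymb,nofootinbib,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lap}{\nabla^{2}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Exact Edge Reflection and the Resonances of Flat-Top Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonances of a flat-top soliton depend on how sound reflects from
its smooth edge. For the cubic--quintic nonlinear Schr\"odinger
equation, we solve normal reflection from a flat edge exactly at all
frequencies and obtain the first curvature correction in closed form.
For a soliton of radius $R$, the resulting quantization rule has a
relative error of order $R^{-3}$, compared with $R^{-1}$ for a sharp
edge at a given frequency. It needs no numerical profile, includes
nonradial sound modes, and gives linewidths above the
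particle-emission threshold. The largest discrepancy with published
simulations falls from $1.29\%$ to $0.05\%$.
\end{abstract}

\maketitle

An open pipe does not sound at quite the pitch that its length
suggests. Sound returns from the mouth with a shifted phase, and part
of it escapes. The phase corrects the pitch, and the loss sets the
duration of the note. A flat-top soliton has an opening of this kind
all around its rim, where the density falls smoothly to zero. With what
phase does sound return from this edge, and how much of it is lost?

We find both quantities in closed form for the cubic--quintic nonlinear
Schr\"odinger (CQ-NLS) equation. Although this equation is not
integrable, its linearization about a flat edge reduces to a
generalized hypergeometric equation. A differential identity carries
the solution over to a weakly curved edge. Our main results are the
edge phase, Eq.~\eqref{eq:phase}, the quantization rule,
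Eq.~\eqref{eq:rule}, and the evaporation probability,
Eq.~\eqref{eq:evap}.

Broad CQ solitons behave as liquid drops with a pressure and a line
tension~\cite{Michinel,Novoa}. Their edge approaches a one-dimensional
kink~\cite{Lewin}, which is stable~\cite{Mistakidis,Holmer} and carries
capillary waves~\cite{Kozyreff}. Alotaibi, Al Sakkaf, and Al
Khawaja~\cite{Alotaibi} recently described the two-dimensional soliton
as an acoustic cavity, and their work is our starting point. They
replace the edge by a sharp boundary, omit the evanescent part of the
wave, and take the density, radius, and tension from a numerical
profile. Their formula applies below the emission threshold.

Sharp boundaries have also been used for
Q-balls~\cite{Coleman,Kovtun} and for the multipole modes of superfluid
droplets~\cite{Mitsuhashi}. Tylutki \emph{et al.}~\cite{Tylutki} kept
the smooth edge of a one-dimensional quadratic--cubic droplet and found
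its reflection phase to leading order in frequency. Exact linear waves
are known on the dark soliton of the integrable cubic
equation~\cite{Kovrizhin}. We know of no earlier exact solution for
sound at the CQ edge.

Our flat-edge results are exact. Those for a circular soliton come from
a systematic expansion in $1/R$, in which we determine the order of the
neglected terms but do not bound their coefficients. We test them
against the simulations published in Ref.~\cite{Alotaibi} and report no
new simulations.

\textit{Stationary state from the norm}---The field obeys
\begin{equation}
 \ii\hbar\partial_t\Psi=-\frac{\hbar^2}{2m}\lap\Psi
 +(g_2|\Psi|^2+g_3|\Psi|^4)\Psi
 \label{eq:nls}
\end{equation}
in two dimensions, with $g_2<0<g_3$. The plateau density $n_0$ of a
soliton with chemical potential $\mu$ is the larger root of
$\mu=g_2n_0+g_3n_0^2$. We measure density in units of $n_0$, energy in
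$E_0=g_3n_0^2/3$, time in $\hbar/E_0$, and length in
$\hbar/\sqrt{2mE_0}$. One parameter remains,
\begin{equation}
 \epsilon=4-\frac{3|g_2|}{g_3n_0}.
\end{equation}
In these units $\mu=-(1-\epsilon)$, and the stationary amplitude $u(r)$
satisfies
\begin{equation}
 u''+\frac{u'}{r}=(1-\epsilon)u-(4-\epsilon)u^3+3u^5.
 \label{eq:profile}
\end{equation}

Let $R$ be the radius at which the density $\rho=u^2$ equals $1/2$, and
let $x=r-R$. If $1/r$ is replaced by the constant $\epsilon$,
Eq.~\eqref{eq:profile} is solved exactly by the known quintic
Ginzburg--Landau front~\cite{Saarloos},
\begin{equation}
 \rho=\frac{1}{1+e^{2x}},\qquad u'=-uw,\qquad w=1-\rho.
 \label{eq:front}
\end{equation}
Multiplying Eq.~\eqref{eq:profile} by $u'$ and integrating gives the
pressure balance $\int u'^2r^{-1}\dd r=\epsilon/4$, up to exponentially
small terms. For the front, $u'^2$ has integral $1/4$ and centroid
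$x=1/2$. Hence $1/r-\epsilon=O(R^{-2})$ across the edge, so the front
is accurate to $O(R^{-2})$, and
\begin{align}
 \epsilon&=\frac{1}{R+1/2}+O(R^{-3}),
 \label{eq:eps}\\
 N&=\frac{\pi\hbar^2(4-\epsilon)}{2m|g_2|}
 \left[R^2+\frac{\pi^2}{12}+O(R^{-1})\right].
 \label{eq:norm}
\end{align}
Here $N$ is the physical norm, found by integrating
Eq.~\eqref{eq:front}. These two relations fix $\epsilon$, $R$, and
$n_0$ from $N$.

\textit{From field dynamics to one equation for the phase}---We perturb
the soliton by writing $\Psi=e^{-\ii\mu t}(u+\psi\cos l\theta)$, with
$\psi=(f+g)e^{-\ii\omega t}+[(f-g)e^{-\ii\omega t}]^*$. The function
$\varphi=g/u$ describes the phase disturbance. Eliminating $f$ from the
linearized equation gives
\begin{equation}
 (A+V)A\varphi=\omega^2\varphi,\qquad
 A=-\rho^{-1}\bm\nabla\!\cdot\rho\bm\nabla,
 \label{eq:bdg}
\end{equation}
where $V=c^2\rho-12\rho(1-\rho)$ and $c=\sqrt{4+2\epsilon}$ is the
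sound speed.

On the plateau, the regular solutions are $J_l(qr)$ and
$I_l(\kappa r)$. In the vacuum, $f+g$ and $f-g$ decay at rates $a$ and
$b$. These four numbers obey
\begin{equation}
 \begin{aligned}
 \omega&=q\kappa,&\quad \kappa^2&=q^2+c^2,\\
 a^2&=1-\epsilon-\omega,& b^2&=1-\epsilon+\omega.
 \end{aligned}
 \label{eq:numbers}
\end{equation}
Above the emission threshold $\omega=1-\epsilon$, we set $a=-\ii p$,
which describes an outgoing particle of wave number $p$.

To first order in $\epsilon$, we may use the front, replace $1/r$ by
$\epsilon$, and drop $l^2/r^2$. Equation~\eqref{eq:bdg} then becomes
(Supplemental Material, Sec.~S1)
\begin{equation}
 \rho P_\epsilon(\partial_x)\varphi+wQ_\epsilon(\partial_x)\varphi
 +6\epsilon w'\varphi'=0,
 \label{eq:edge}
\end{equation}
with the polynomials
\begin{align*}
 P_\epsilon(s)&=(s^2+\epsilon s)^2-c^2(s^2+\epsilon s)-\omega^2,\\
 Q_\epsilon(s)&=s^2(s-2+\epsilon)^2-\omega^2.
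\end{align*}
For a flat edge, $\epsilon=0$, Eq.~\eqref{eq:edge} is exact and its
last term is absent. All terms quadratic and cubic in the density have
then canceled, which makes the problem solvable.

\textit{The flat edge is exactly solvable}---Since $w/\rho=e^{2x}$, the
flat-edge equation has the form
\begin{equation}
 P(\partial_x)h+e^{2x}Q(\partial_x)h=0,
 \label{eq:hyper}
\end{equation}
where $h=\varphi$ and
\begin{align*}
 P(s)&=(s^2+q^2)(s^2-\kappa^2),\\
 Q(s)&=[(s-1)^2-a^2][(s-1)^2-b^2].
\end{align*}
This is the ${}_4F_3$ hypergeometric equation in the variable
$-e^{2x}$. We need the solution that contains only $e^{(1-a)x}$ and
$e^{(1-b)x}$ in the vacuum and has no $e^{-\kappa x}$ term in the
liquid. It is a Mellin--Barnes integral~\cite{DLMF},
$h=\int_{\mathcal C}e^{sx}\Phi(s)\,\dd s$, with
\begin{align}
 \Phi(s)={}&\frac{\Gamma(\frac{\ii q-s}{2})\Gamma(\frac{-\ii q-s}{2})
 \Gamma(\frac{\kappa-s}{2})}{\Gamma(\frac{2+\kappa+s}{2})}\nonumber\\
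 &\times\frac{\Gamma(\frac{a-1+s}{2})\Gamma(\frac{b-1+s}{2})}
 {\Gamma(\frac{a+3-s}{2})\Gamma(\frac{b+3-s}{2})}.
 \label{eq:barnes}
\end{align}
The contour runs from $-\ii\infty$ to $\ii\infty$. The points
$\pm\ii q+2j$ and $\kappa+2j$ lie on its right, and $1-a-2j$ and
$1-b-2j$ lie on its left, for $j=0,1,\dots$. Section~S2 verifies this
solution and shows that it is unique up to a factor.

Deep in the liquid, the poles at $\pm\ii q$ give
$h\propto C(q)e^{\ii qx}+C(-q)e^{-\ii qx}$, where
\begin{align}
 C(q)&=\frac{32\,\Gamma(-\ii q)}{(\kappa+\ii q)\,Q(\ii q)}\,
 \frac{G(q)}{G(-q)},
 \label{eq:amplitude}\\
 G(q)&=\frac{\Gamma(\frac{1+a+\ii q}{2})\,\Gamma(\frac{1+b+\ii q}{2})}
 {\Gamma(\frac{\kappa+\ii q}{2})}.
\end{align}
The sign of $q$ is reversed at fixed $a$, $b$, and $\kappa$. For the
flat edge, $c=2$ and $Q(\ii q)=-4q^2(c-\ii q)$. The standing wave is
therefore $\varphi\propto\sin(qx+\delta)$, with
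\begin{equation}
 e^{2\ii\delta}=\frac{\Gamma(1-\ii q)}{\Gamma(1+\ii q)}\,
 \frac{(c+\ii q)(\kappa-\ii q)}{(c-\ii q)(\kappa+\ii q)}
 \left[\frac{G(q)}{G(-q)}\right]^2.
 \label{eq:phase}
\end{equation}
We take the continuous branch with $\delta=0$ at $q=0$. This phase
includes the whole smooth profile and the evanescent wave. It is real
below threshold, where reflection is total.

\textit{Curvature preserves the phase formula}---A curved edge adds the
term $6\epsilon w'\varphi'$, which is not of hypergeometric form. It
can nevertheless be removed. Write the flat-edge equation as
$H\varphi=\omega^2\varphi$. Each of its solutions obeys (Sec.~S3)
\begin{equation}
 (H-\omega^2)(\varphi'''-4\varphi')=12\,\omega^2w'\varphi'.
 \label{eq:identity}
\end{equation}
In addition, $P_\epsilon(s-\epsilon/2)=P(s)+O(\epsilon^2)$, and
likewise for $Q$, when $q$, $\kappa$, $a$, and $b$ take their values
from Eq.~\eqref{eq:numbers}. It follows that
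\begin{equation}
 \varphi=\left[1-\frac{\epsilon}{2\omega^2}
 (\partial_x^3-4\partial_x)\right]e^{-\epsilon x/2}h
 \label{eq:curved}
\end{equation}
solves Eq.~\eqref{eq:edge} up to $O(\epsilon^2)$. The operator in
brackets has constant coefficients, so it preserves the conditions on
both sides of the edge.

For $s=\pm\ii q$ we have $\omega^2=s^2(s^2-c^2)$. To first order, the
bracket thus multiplies $e^{sx}$ by $1-\epsilon/(2s)$. At the same
points,
\begin{align}
 Q(s)&=-4s^3+(8+4\epsilon)s^2-4\epsilon s+\epsilon^2\nonumber\\
 &=4s^2(c-s)\left(1-\frac{\epsilon}{2s}\right)+O(\epsilon^2).
\end{align}
The factor $1-\epsilon/(2s)$ cancels against the denominator of
Eq.~\eqref{eq:amplitude}. The interior wave is therefore
$e^{-\epsilon x/2}\sin(qx+\delta)$, with $\delta$ still given by
Eq.~\eqref{eq:phase}. The entire first-order effect of curvature on the
phase is contained in the values of $c$, $\kappa$, $a$, and $b$.

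\textit{The edge phase selects the wavelengths}---The factor
$e^{-\epsilon x/2}$ is the local form of the cylindrical amplitude
$r^{-1/2}$. For $q$ of order one, matching to $J_l(qr)$ gives
$qR=j_{l,n}+\delta+O(R^{-2})$, where $j_{l,n}$ is the $n$th positive
zero of $J_l$.

The lowest modes have $q\sim1/R$ and need more care, because the
neglected phase contains terms $\epsilon^2/q$ and $\epsilon^3/q$. In
Sec.~S4 we obtain both from the phase and Galilean symmetries of
Eq.~\eqref{eq:nls} and show that the remainder is $O(\epsilon^2q)$. The
two terms replace $j_{l,n}$ by the nearby root $z_{l,n}$ of
\begin{equation}
 zJ_l(z)=(l^2-1)\lambda J_l'(z),\qquad \lambda=\epsilon/c^2.
 \label{eq:roots}
\end{equation}
For $l=0$ this is the sharp-edge condition of Ref.~\cite{Alotaibi}, and
for $l\geq1$ it is the circular analog of that in
Ref.~\cite{Mitsuhashi}. The full quantization rule is
\begin{equation}
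 qR=z_{l,n}+\delta(q),\qquad \omega=q\sqrt{q^2+c^2}.
 \label{eq:rule}
\end{equation}
A phase error $O(\epsilon^2q)$ produces a relative frequency error
$O(R^{-3})$, as do the remainders in Eqs.~\eqref{eq:eps} and
\eqref{eq:norm}. This order holds for fixed $l$, from the lowest sound
mode up to any fixed frequency, outside a fixed neighborhood of the
threshold.

A sharp edge corresponds to $\delta=0$. Expanding Eq.~\eqref{eq:phase}
shows what that choice omits:
\begin{equation}
 \delta=-\frac{\pi^2}{8}\epsilon q
 -\left[\frac{5\pi^2}{48}+\frac{3\zeta(3)}{4}-\frac1{16}\right]q^3
 +\cdots,
 \label{eq:small}
\end{equation}
where $\zeta$ is the Riemann zeta function and the bracket equals
$1.867$. The flat edge has no term linear in $q$, in agreement with the
free-end condition of Ref.~\cite{Tylutki}. Omitting $\delta$ causes a
relative error of order $R^{-2}$ at fixed $n$ and $R^{-1}$ at fixed
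frequency. Since $\delta$ is not proportional to $q$, no choice of
effective radius removes this error.

\textit{Evaporation sets the linewidths}---Above threshold, a sound
quantum can leave the soliton as a free particle. For real $q$ and
$a=-\ii p$, only the Gamma functions containing $a$ affect the modulus
of Eq.~\eqref{eq:phase}. The identity
$|\Gamma(\frac12+\ii y)|^2=\pi/\cosh\pi y$ gives
\begin{equation}
 |e^{-2\ii\delta}|=\frac{\cosh[\pi(q-p)/2]}{\cosh[\pi(q+p)/2]}.
\end{equation}
The evaporation probability, $\mathcal T=1-|e^{-2\ii\delta}|^2$, is
\begin{equation}
 \mathcal T=\frac{\sinh(\pi q)\,\sinh(\pi p)}{\cosh^2[\pi(q+p)/2]}.
 \label{eq:evap}
\end{equation}
This result is exact for a flat edge. It rises as the square root of
the frequency excess above threshold and tends to one at high
frequency.

The roots of Eq.~\eqref{eq:rule} are now complex and describe leaky
resonances. The imaginary part of that equation gives the amplitude
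decay rate
\begin{equation}
 -\operatorname{Im}\omega=-\frac{v}{4R}\ln(1-\mathcal T)+O(R^{-2}),
 \label{eq:width}
\end{equation}
where $v=\dd\omega/\dd q$ and $\mathcal T$ are evaluated at
$\operatorname{Re}\omega$.

\textit{Test against published simulations}---Reference~\cite{Alotaibi}
reports three radial frequencies for $\hbar=m=1$, $g_2=-4$, $g_3=4$,
and $N=800$. For these values, Eqs.~\eqref{eq:eps} and \eqref{eq:norm}
give $R=22.6722$, $\epsilon=0.043155$, and $E_0=0.76645$. In the
original units we then have $n_0=0.75818$ and $|\mu|=0.73337$. Both
agree with the published numerical values in all five digits.

The first three radial roots of Eq.~\eqref{eq:roots} are $2.40042$,
$5.51816$, and $8.65251$. Solving Eq.~\eqref{eq:rule} gives the phases
$-0.00805$, $-0.04373$, and $-0.15912$, and the frequencies in
Table~\ref{tab:freq}. No parameter is fitted. Each discrepancy is at
least ten times smaller than in Ref.~\cite{Alotaibi}. The column with
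$\delta=0$ shows that our definition of the radius does not produce
this agreement by itself. We cannot say how the remaining differences
divide between higher-order terms and simulation error.

\begin{table}[t]
 \caption{Radial frequencies for $N=800$ in the units of
 Ref.~\cite{Alotaibi}, from which $\omega^{\rm num}$ is taken. The
 prediction $\omega^{\rm th}$ is Eq.~\eqref{eq:rule} multiplied by
 $E_0$. The last three columns give
 $100(\omega^{\rm num}/\omega^{\rm th}-1)$ for this prediction, for the
 same rule with $\delta=0$, and for the prediction of
 Ref.~\cite{Alotaibi}.}
 \label{tab:freq}
 \begin{ruledtabular}
 \begin{tabular}{cccccc}
 $n$ & $\omega^{\rm num}$ & $\omega^{\rm th}$ & Eq.~\eqref{eq:rule}
 & $\delta=0$ & Ref.~\cite{Alotaibi}\\
 \hline
 1 & 0.16363 & 0.16371 & $-0.05$ & $-0.38$ & $+1.29$\\
 2 & 0.37671 & 0.37677 & $-0.02$ & $-0.82$ & $+0.87$\\
 3 & 0.59017 & 0.59029 & $-0.02$ & $-1.92$ & $-0.22$\\
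 \end{tabular}
 \end{ruledtabular}
\end{table}

The fourth radial root lies above threshold. In the units of the table
it is $\omega_4\approx0.79-0.021\,\ii$, so its amplitude should fall by
a factor $e$ in about six periods. This prediction remains to be
tested.

\textit{Conclusion}---Sound at normal incidence on the CQ edge is an
exactly solvable problem. One product of Gamma functions gives the
reflection phase, its first curvature correction, and the evaporation
probability. It determines the sound frequencies of a broad soliton
from the norm, with relative error $O(R^{-3})$, and continues the
spectrum into the leaky range. Oblique incidence, which governs modes
with $l\sim R$, and a uniform treatment of the threshold at finite
radius remain open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

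\section*{S1. The equation for the phase}

Linearization gives $L_-g=\omega f$ and $L_+f=\omega g$, where
\[
 L_-=-\lap+1-\epsilon-(4-\epsilon)\rho+3\rho^2,\qquad
 L_+-L_-=-2(4-\epsilon)\rho+12\rho^2=V.
\]
Since $L_-u=0$, we have $u^{-1}L_-u=A$, and Eq.~\eqref{eq:bdg} follows.

Near the edge, $A=-\partial_x^2+W\partial_x$ with $W=2w-\epsilon$.
Multiplying out gives
\begin{equation}
 (A+V)A=\partial_x^4-2W\partial_x^3+(W^2-2W'-V)\partial_x^2
 +(WW'-W''+VW)\partial_x.
\end{equation}
We use $w'=2\rho w$, $w''=2w'(1-2w)$, and $V=c^2\rho-6w'$. The three
coefficients become
\begin{align*}
 -2W&=2\epsilon\rho+(2\epsilon-4)w,\\
 W^2-2W'-V&=(\epsilon^2-c^2)\rho+(2-\epsilon)^2w,\\
 WW'-W''+VW&=(2w-\epsilon)(c^2\rho-4w')-4w'(1-2w)
 =-\epsilon c^2\rho+6\epsilon w'.
\end{align*}
With $\rho+w=1$, this is Eq.~\eqref{eq:edge}.

\section*{S2. The contour integral}

\emph{Solution.} By Stirling's formula, $\Phi$ decays along vertical
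lines as a power of $|s|$ times $e^{-\pi|\operatorname{Im}s|/2}$. We
may therefore differentiate under the integral and shift the contour.
The relation $\Gamma(z+1)=z\Gamma(z)$ gives
$P(s+2)\Phi(s+2)=-Q(s)\Phi(s)$, so
\begin{equation}
 P(\partial_x)h+e^{2x}Q(\partial_x)h
 =\left(\int_{\mathcal C}-\int_{\mathcal C+2}\right)
 e^{sx}P(s)\Phi(s)\,\dd s.
\end{equation}
The zeros of $P$ cancel the first pole of each right-hand sequence.
Every other pole lies on the same side of both contours, and the
difference vanishes.

\emph{Behavior on the two sides.} For $x\to+\infty$, we move the
contour to the left. This gives $e^{(1-a)x}$ and $e^{(1-b)x}$, each
multiplied by a series in $e^{-2x}$. Since $u\sim e^{-x}$, the function
$g=uh$ contains only decaying or outgoing waves. For $x\to-\infty$, we
move the contour to the right. The poles at $\pm\ii q$ give the sound
wave, and all other contributions vanish exponentially. Apart from a
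factor common to both poles, the residue at $\ii q$ is
\begin{equation}
 C(q)=\Gamma(-\ii q)\,
 \frac{\Gamma(\frac{\kappa-\ii q}{2})}{\Gamma(\frac{2+\kappa+\ii q}{2})}
 \prod_{\nu=a,b}\frac{\Gamma(\frac{\nu-1+\ii q}{2})}
 {\Gamma(\frac{\nu+3-\ii q}{2})}.
\end{equation}
Equation~\eqref{eq:amplitude} follows from
\[
 \frac{\Gamma(\frac{\nu-1+\ii q}{2})}{\Gamma(\frac{\nu+3-\ii q}{2})}
 =\frac{4}{\nu^2-(\ii q-1)^2}\,
 \frac{\Gamma(\frac{1+\nu+\ii q}{2})}{\Gamma(\frac{1+\nu-\ii q}{2})},
\]
and for the flat edge $e^{2\ii\delta}=-C(q)/C(-q)$ is
Eq.~\eqref{eq:phase}.

\emph{Uniqueness.} Take $\epsilon=0$ and $\omega>0$. The solutions
allowed in the vacuum form a two-dimensional space, so it is enough to
find one that grows into the liquid. Multiply $\Phi$ by
$\sin[\pi(s-1+a)/2]/\sin[\pi(s+\kappa)/2]$. This factor has period $2$
and is bounded at large $|\operatorname{Im}s|$. It removes the poles
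$1-a-2j$ and adds poles at $-\kappa+2j$, $j\geq0$, which we place to
the right of the contour. They do not meet the poles $1-b-2j$. Indeed,
$\kappa^2-b^2=1+\sqrt{4+\omega^2}-\omega$ lies between $1$ and $3$,
while $\kappa+b>3$, so $0<\kappa-b<1$. Since $P(-\kappa)=0$, the new
integral also solves Eq.~\eqref{eq:hyper}, and it is allowed in the
vacuum. Its residue at $-\kappa$ is nonzero, so it grows as
$e^{-\kappa x}$.

\emph{Check of the flux.} Above threshold, the residue at $1+\ii p$
gives the outgoing amplitude $B$ in the same normalization as $C$. For
$\epsilon=0$, set $D_\pm=\cosh[\pi(q\pm p)/2]$. Using
$|P(1+\ii p)|^2=16\omega^3$ and $b^2+p^2=2\omega$, we find
\[
 |B|^2=\frac{32\pi\sinh\pi p}{p\,\omega^4D_+D_-},\qquad
 |C(q)|^2=\frac{64\pi D_+}{q^5\kappa^2(q^2+\kappa^2)D_-\sinh\pi q}.
\]
The conserved flux is $\operatorname{Im}(f^*f'+g^*g')$, with $f=g$ in
the outgoing wave and $f=qg/\kappa$ in the sound wave. The transmitted
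fraction is thus $2p\kappa^2|B|^2/[q(q^2+\kappa^2)|C(q)|^2]$, which
reproduces Eq.~\eqref{eq:evap}.

\section*{S3. The curvature identity}

Let $\chi=\varphi'''-2\varphi''$ and $\tau=\tanh x=2w-1$. The flat-edge
equation is
\begin{equation}
 H\varphi\equiv(\partial_x^4-4\partial_x^2)\varphi-4w\chi
 =\chi'-2\tau\chi=\omega^2\varphi.
 \label{eq:factor}
\end{equation}
Apply $\partial_x^3-4\partial_x$, which commutes with everything in $H$
except $w$. With $w''=-2\tau w'$ and $w'''=(6\tau^2-2)w'$, we obtain
\begin{align*}
 (H-\omega^2)(\varphi'''-4\varphi')
 &=4\,[3w'\chi''+3w''\chi'+(w'''-4w')\chi]\\
 &=12w'[\chi''-2\tau\chi'-2(1-\tau^2)\chi]
 =12w'(\chi'-2\tau\chi)'.
\end{align*}
By Eq.~\eqref{eq:factor}, the last expression is
$12\omega^2w'\varphi'$. This proves Eq.~\eqref{eq:identity}.

\section*{S4. Long waves and the order of the error}

We return to the full Eq.~\eqref{eq:bdg}, with $q$ and $\epsilon$ both
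small. An allowed edge solution approaches a bulk wave $\varphi_b$ in
the liquid, where $(\lap+q^2)\varphi_b=0$. Regularity at the center is
not yet imposed. We continue $\varphi_b$ to $r=R$ and define $K$ by
\begin{equation}
 q^2\varphi_b(R)=K\varphi_b'(R).
\end{equation}
The first-order solution of the main text gives
$K_1=q^2/(q\cot\delta-\epsilon/2)$. This is a power series in $q^2$ and
$\epsilon$ that vanishes at $q=0$.

\emph{$K$ has a regular expansion.} Three solutions are allowed on the
liquid side. Two tend to bulk waves with
$(\varphi_b,\varphi_b')=(1,0)$ and $(0,1)$ at $R$, and the third is
evanescent. Two solutions are allowed on the vacuum side. On each side,
the allowed exponents remain separated from the excluded ones by a gap
close to $2$. Both spaces therefore have bases with regular expansions
in $q^2$, $\epsilon$, and $l^2\epsilon^2$. Matching $\varphi$ and three
derivatives gives four equations for five coefficients. By Cramer's
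rule, $(\varphi_b,\varphi_b')\propto(\beta,\alpha)$, where $\alpha$ and
$\beta$ are $4\times4$ minors with regular expansions.

Let $l=0$. At $q=0$, the phase rotation $\varphi=1$ is allowed on both
sides, so $\alpha=0$ for every $\epsilon$. This zero is simple in
$q^2$. To see this, set $\epsilon=0$. At $q=0$ the two spaces are
spanned by $\{1,x,e^{2x}\}$ and $\{1,x\}$, all with $\chi=0$.
Equation~\eqref{eq:factor} can be written
$(\chi\sech^2x)'=\omega^2\varphi\sech^2x$. To first order in
$\omega^2$, the two continuations of $\varphi=1$ thus differ by a
function with $\chi=2\omega^2\cosh^2x$. The minor $\alpha$ is, up to
sign, the Wronskian of this function with $1$, $x$, and $e^{2x}$, which
is a nonzero multiple of $\omega^2$. We may therefore divide both
minors by a regular factor so that $\alpha=q^2$ for $l=0$. Then
$K=\beta$ is regular. Since it agrees with $K_1$ through first order in
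$\epsilon$,
\begin{equation}
 K=K_1+K|_{q=0}+O(\epsilon^2q^2).
\end{equation}

\emph{The value at $q=0$.} Differentiating the stationary equation at
fixed couplings and fixed units gives $L_+\partial_\mu u=u$. Hence
$\varphi=1+\omega^2\varphi_1+\cdots$ with $A\varphi_1=\partial_\mu u/u$,
or
\begin{equation}
 r\rho\,\varphi_1'=\tfrac12\,\partial_\mu\int_r^\infty\rho\,r\,\dd r.
\end{equation}
On the plateau, the integral equals $n(R_e^2-r^2)/2$. Here $n$ is the
plateau density, equal to $1$ for the soliton considered, and
$R_e^2=R^2+\pi^2/12+O(R^{-1})$. Continuing to $r=R$ gives
$\varphi_b'/\varphi_b=\frac12\omega^2\,\partial_\mu R_e\,[1+O(\epsilon^2)]$.
In fixed units, $n\propto(4-\epsilon)^{-1}$, and Eq.~\eqref{eq:eps}
gives $R_e\propto(4-\epsilon)[\epsilon^{-1}-\frac12+O(\epsilon)]$.
Together with $\dd\mu=(c^2/2)\,\dd n$, these yield
$\partial_\mu R_e=-(2R/\epsilon)[1+O(\epsilon^2)]$. Since
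$\omega^2/q^2\to c^2$, we obtain $K|_{q=0}=-\lambda/R+O(\epsilon^4)$.

\emph{Nonzero $l$.} At $q=0$, both minors are affine in $l^2$ up to
$O(\epsilon^4)$. For $l=1$, two independent solutions are allowed on
both sides. One is the Galilean mode $\varphi=r$, for which
$uA\varphi=-2u'$ is the translation mode. The other is the solution of
$A\varphi=0$ with $u\varphi$ decaying in the vacuum. The matching
matrix then loses rank, and both minors vanish. Interpolating between
$l=0$ and $l=1$ gives $\alpha=O(\epsilon^4)$ and
$\beta=(l^2-1)\lambda/R+O(\epsilon^4)$ at $q=0$. The remaining
$l$-dependent terms are $O(\epsilon^2q^2)$. Sound modes have
$q\gtrsim\epsilon$, so
\begin{equation}
 K=q^2\beta/\alpha=K_1+(l^2-1)\lambda/R+O(\epsilon^2q^2).
\end{equation}

\emph{Quantization.} Regularity at the center requires
$\varphi_b=J_l(qr)$. With $z=qR$, this gives
\begin{equation}
 \frac{J_l(z)}{J_l'(z)}=t_0+t_1+O(\epsilon^2q),\qquad
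 t_0=\frac{(l^2-1)\lambda}{z},\qquad
 t_1=\frac{1}{\cot\delta-1/(2z)}.
 \label{eq:ratio}
\end{equation}
Define $F(t)$ by $\cot F=1/t+1/(2z)$ and $F(0)=0$, so that
$F(t_1)=\delta$. Here $t_0=O(\epsilon^2/q)$, and
$t_1=O(\epsilon q+q^3)$ by Eq.~\eqref{eq:small}. Since
$F''=O(z^{-1}+|t|)$, we have
$F(t_0+t_1)=F(t_0)+\delta+O(\epsilon^2q)$. Writing
$\vartheta(z)=F(J_l/J_l')$, Eq.~\eqref{eq:ratio} becomes
\begin{equation}
 \vartheta(z)-F(t_0)=\delta+O(\epsilon^2q).
\end{equation}
The left side vanishes at $z=z_{l,n}$. Bessel's equation gives
$\vartheta'=1-(l^2-\frac14)z^{-2}\sin^2\vartheta$, so the slope of the
left side is $1+O[(\epsilon+\delta^2)/z^2]$. Because
$\delta(\epsilon+\delta^2)/z^2=O(\epsilon^2q)$, we conclude that
$z=z_{l,n}+\delta+O(\epsilon^2q)$. This is Eq.~\eqref{eq:rule} with the
stated error.

\end{document}
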